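# Numerical integration of KPZ equation on random lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we construct an integration method for the Kardar-Parisi-Zhang (KPZ) equation and prove that it reproduces the continuous equation in every dimension and at every coupling, for noise that is smooth in space. Each step sums the Cole-Hopf propagator over a freshly drawn random lattice of mesh $\delta$. The nonlinearity is left intact, and the only restriction is a finite range for the sum, whose effect we bound. The scheme preserves order. With unrestricted range it is exactly Galilean invariant in law, and its slopes have Gaussian tails uniformly in time and system size. For noise applied in kicks, the error after $n$ steps is $O(\sqrt n\,e^{-c/\delta}+n\,e^{-2c/\delta})$, whatever the system size. We also control the infinite-time limit at fixed mesh: the critical coupling of the scheme lies within $O(e^{-2c/\delta})$ of the continuous one. For noise white in time and a time-step $\tau$, the height error is $O(\sqrt\tau\,(1+t))$ and the critical coupling is correct to $O(\tau)$. All results are analytical.

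## I. Introduction

Much of what is known about kinetic roughening above one dimension comes from simulations. The reference model is the KPZ equation [1]

$$\frac{\partial h}{\partial t}=\nu\nabla^2h+\frac\lambda2(\nabla h)^2+\eta(x,t),\tag{1}$$

where $h$ is the height over a $d$-dimensional substrate and $\eta$ is a Gaussian noise of intensity $D$. Its behavior depends on the coupling $g\propto\lambda^2D/\nu^3$. Its Galilean invariance underlies the relation $\zeta+z=2$ between the roughness and dynamic exponents. For $d\ge3$ a critical coupling separates a weak-coupling phase from a strong-coupling one, and numerical work is central to the debate on whether the latter persists in $d\geq4$ [2,3].

The usual finite-difference version of Eq. (1) diverges through the growth of pillars or grooves. Dasgupta *et al.* [4] removed the divergence by replacing $(\nabla h)^2$ with a bounded function of it, and this remedy is still in use [3,5]. Torres and Buceta [6] capped the nonlinear term at a constant $\varepsilon$. They recovered the one-dimensional exponents, located transitions at $g\approx30$ for $d=3$ and $g\approx80$ for $d=4$, and inferred that $d=4$ is not the upper critical dimension.

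The evidence that these schemes represent Eq. (1) is empirical, and they can fail. Without noise and for $d=1$, the increment of the height $H_j$ in Ref. [6] is proportional to

$$H_{j+1}-2H_j+H_{j-1}+\tfrac12\min\{(H_{j+1}-H_{j-1})^2/4,\ \varepsilon\}.$$

For $\varepsilon>144$, which includes values used there, this equals $\varepsilon/3$ at every site of the periodic profile $(0,\varepsilon/6,\varepsilon/6)$. The linearization about that profile is the discrete heat equation. The scheme therefore has a stable, moving, corrugated front, whereas the noiseless Eq. (1) flattens every periodic profile.

Other methods have different limitations. The discretization of Lam and Shin [7] relies on the one-dimensional steady state. Pseudospectral schemes [8] come without long-time error bounds. Schemes based on the Cole-Hopf transformation [9] are the closest to ours. They are stable, but they define lattice models that are not Galilean invariant [10] and have critical couplings of their own. The convergence theorems of Refs. [11,12] concern $d=1$ and bounded time intervals. We know of no earlier scheme for $d\ge2$ with a proved error bound that is uniform in system size and useful at long times. Nor do we know of one whose critical coupling is proved to converge to that of the continuous equation.

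In this work we give a scheme with both properties. Several ingredients are borrowed: kicked forcing [13], randomly shifted grids [14], the exponential accuracy of the trapezoidal rule [15], and straightness estimates for polymers [16]. Our comparison of critical couplings follows the spirit of enhancement arguments [17] and of convex-order comparisons for polymers [18]. The new step is a bound on the error of one quadrature, uniform in the rest of the space-time history, by the effect of a small increase of $g$.

Section II defines the method. Subsection III A treats a single step, III B finite times, III C infinite times, and III D noise that is white in time.

## II. Model and definitions

We choose units with $\nu=1/2$ and $\lambda=1$. For $d\ge2$ the noise needs a short-distance cutoff, so we take

$$\mathbb E\,\eta(x,t)\eta(x',t')=g\,\Phi(x-x')\,\delta_0(t-t'),$$

where $\delta_0$ is the Dirac function. We assume

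$$\Phi\ge0,\qquad\Phi(0)=1,\qquad\Phi(x)=\int e^{ik\cdot x}\hat\Phi(dk),\qquad\int e^{3|k|}\hat\Phi(dk)\le B.\tag{2}$$

An example is $\Phi=e^{-|x|^2/2}$. Its normalized periodization describes a torus of side $L\geq1$, with $B$ independent of $L$. Eq. (2) gives $1-\Phi(x)\le B|x|^2$. It also implies that a Gaussian field $W$ with covariance $g\Phi$ is analytic for $|\mathrm{Im}\,y|<3/2$, with $\mathbb E|W(y)|^2\le gB$ there. We add the constant force $-g/2$ to Eq. (1), so that $Z=e^h$ solves the Itô stochastic heat equation. The initial interface is flat, $h=0$, unless stated otherwise.

We first let the noise act in kicks at times $t_1<\dots<t_n$, and observe the interface at $t=t_{n+1}$. The gaps $s_k=t_{k+1}-t_k$ lie in $[s,1]$. Kick $k$ adds $W_k-g_k/2$ to $h$, where the $W_k$ are independent centered Gaussian fields with covariances $g_k\Phi$. The basic case is $s_k=s=1$ and $g_k=g$. With $K_\sigma$ the centered Gaussian density of variance $\sigma$ per coordinate, the exact solution is

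$$Z(x,t)=\int\prod_{k=1}^nK_{s_k}(y_k-y_{k+1})\,M_k(dy_k),\qquad M_k(dy)=e^{W_k(y)-g_k/2}dy,\qquad y_{n+1}=x.\tag{3}$$

For each kick we draw an independent lattice $\Gamma_k=\rho_k\Omega_k(\mathbb Z^d+U_k)$, with $U_k$ uniform in the unit cube. Given a mesh $\delta\le\sqrt s$, we use two versions.

- *Aligned lattices* have $\rho_k=\delta$ and $\Omega_k=I$. They fit a torus when $L/\delta$ is an integer.
- *Isotropic lattices* have $\rho_k$ uniform in $[\delta/2,\delta]$ and $\Omega_k$ an independent uniform orthogonal matrix.

The method starts from $H_1=W_1-g_1/2$ on $\Gamma_1$. For $x\in\Gamma_{k+1}$ it sets

$$H_{k+1}(x)=W_{k+1}(x)-\frac{g_{k+1}}2+\ln\sum_{\substack{y\in\Gamma_k\\|y-x|\le Rs_k/\sqrt s}}\rho_k^d\,K_{s_k}(x-y)\,e^{H_k(y)},\tag{4}$$

where $R\ge\sqrt d$ is the restriction radius. The output $h^{\delta,R}(x,t)$ is the logarithm in Eq. (4) with $k=n$, evaluated at any point $x$. We write $h^\delta=\ln Z^\delta$ when $R=\infty$.

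The rule (4) preserves order and commutes with adding constants. Hence it never increases the maximum difference between two interfaces, and no pillar or groove can be amplified.

$Z^\delta$ is Eq. (3) with $dy$ replaced by the measure $N_k$ that puts mass $\rho_k^d$ on each point of $\Gamma_k$. The resulting measures $M_k^\delta$ are independent and translation invariant in law. Since $\mathbb EN_k$ is Lebesgue measure,

$$\mathbb E[Z^\delta\mid W]=Z.\tag{5}$$

The observables are the width $w(t)$, the height-difference correlations $G_m(\ell,t)$, and the mean deficit

$$F(g,t)=-\mathbb E\,h(x,t).$$

We have $\mathbb Ee^h=1$, and Jensen's inequality shows that $F$ is nonnegative and nondecreasing in $g$ and $t$. In infinite volume we define

$$g_c=\sup\{g:\ \sup_tF(g,t)<\infty\},\qquad g_v=\sup\{g:\ F(g,t)/t\to0\}.\tag{6}$$

Below $g_c$ the interface stays flat, because $\mathbb E|h|\le F+2$. Above $g_v$ its velocity departs from the weak-coupling value, which marks strong coupling. Polymers of this kind are known to have a weak-disorder phase for $d\ge3$ and a velocity shift at large $g$ [19,20]. For lattice polymers the two disorder thresholds coincide [21]. Our proofs use none of these facts.

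Throughout, $\|\cdot\|_p$ is the $L^p$ norm over all the randomness, and couplings are at most a fixed, arbitrary $g_{\max}$. The constants $c,C$ depend only on $d$, $B$ and $g_{\max}$, and $C_p$ also depends on $p\ge2$. None depends on $n$, $L$, $s$, $\delta$ or $R$. The small parameter is

$$a=\exp\big(-\pi\sqrt{2s/d}\,\big/\,\delta\big).$$

## III. Results of the KPZ integration by the random-lattice method

### A. Results for a single kick

Fix all kicks except the $k$-th, each of them either continuous or discretized. The two heat kernels that contain $y_k$ multiply to a Gaussian in $y_k$ of variance $\sigma=s_{k-1}s_k/(s_{k-1}+s_k)$. For $k=1$ there is one kernel and $\sigma=s_1$. Therefore

$$Z=Z'\int q\,dM_k,\qquad q=\kappa*K_\sigma,\qquad s/2\le\sigma\le1,\tag{7}$$

where the number $Z'$ and the probability measure $\kappa$ depend only on the other kicks. We need estimates that are uniform in $\kappa$. Dropping the index $k$, put

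$$X=\int q\,dM,\qquad X^\delta=\int q\,dM^\delta,\qquad\Delta=X^\delta-X,\qquad Q=\iint q(y)q(y')\Phi(y-y')\,dy\,dy'.$$

**Lemma 1.**

(i) There is a function $Y\ge1$ of $W$ alone, with $\mathbb EY^p\le e^{Cp^2}$ for $p\geq1$, such that $X^{\pm1}\le CY$ and $(X^\delta)^{\pm1}\le CY$.

(ii) $\mathbb E[\Delta\mid W]=0$ and $\|\Delta\|_p\le C_pa$.

(iii) For isotropic lattices, $\big\|\mathbb E[\Delta^2\mid W]\big\|_2\le Ca^2Q$.

*Proof.* (i) Let

$$Y=\int q(z)\exp\Big(\frac g2+\max_{|y-z|\le\sqrt d}|W(y)|\Big)dz.$$

The maximum of this smooth stationary Gaussian field over a fixed ball has Gaussian tails, by the Borell-TIS inequality [22]. Jensen's inequality then gives the moment bound, and also $X^{\pm1}\le Y$.

The lattice cell centered at $y$ consists of points $y+z$ with $|z|^2\le d\delta^2/4\le d\sigma/2$. Since $q(y+z)+q(y-z)\ge2e^{-|z|^2/2\sigma}q(y)$, the weight $\rho^dq(y)$ is at most $e^{d/4}$ times the integral of $q$ over that cell. Hence $\int q\,e^{\pm(W-g/2)}dN\le CY$. Poisson summation in each lattice direction gives

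$$\int q\,dN\ge\Big(1-2\sum_{j\ge1}e^{-\pi^2j^2}\Big)^d\ge0.99^d.$$

The Cauchy-Schwarz inequality now gives $1/X^\delta\le CY$.

(ii) Let $f=q\,e^{W-g/2}$ and $f^*(y)=\sum_{l,\pm}|f(y\pm i\sqrt\sigma e_l)|$, where the $e_l$ are the coordinate vectors. For real $b$ we have $|q(y+ib)|\le e^{|b|^2/2\sigma}q(y)$. With Eq. (2) this gives

$$\|f^*(y)\|_p\le C_p\,q(y).\tag{8}$$

The same bound holds for all shifts up to $1.4\sqrt\sigma$, which justifies moving contours. Shifting along the largest component of $k$,

$$|\hat f(k)|\le e^{-|k|\sqrt{\sigma/d}}\sum_{l,\pm}\big|\widehat{f(\cdot\pm i\sqrt\sigma e_l)}(k)\big|.\tag{9}$$

Poisson summation gives, for almost every $U$,

$$\Delta=\sum_{j\in\mathbb Z^d\setminus\{0\}}\hat f(k_j)\,e^{2\pi i\,j\cdot U},\qquad k_j=2\pi\Omega j/\rho.\tag{10}$$

Its average over $U$ vanishes. By Eq. (9), $|\Delta|\le\sum_{j\ne0}a^{|j|}\int f^*\le Ca\int f^*$, and Eq. (8) proves (ii).

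(iii) Averaging over $U$ gives $\mathbb E[\Delta^2\mid W]=\sum_{j\ne0}\mathbb E_{\rho,\Omega}|\hat f(k_j)|^2$. The vector $k_j$ is isotropic and lies in the shell $2\pi|j|/\delta\le|k|\le4\pi|j|/\delta$, where its density is at most $C|k|^{-d}$. A given $k$ belongs to at most $C(\delta|k|)^d$ of these shells. By Eq. (9) and Plancherel's theorem,

$$\mathbb E[\Delta^2\mid W]\le C\delta^d\int_{|k|\ge2\pi/\delta}|\hat f|^2dk\le C\delta^da^2\int(f^*)^2.$$

By Eq. (8) and Minkowski's inequality, the $L^2$ norm of the right side is at most $C\delta^da^2\int q^2$.

It remains to compare $\int q^2$ with $Q$. Since $\Phi$ is even, nonnegative, and at least $1/2$ on a fixed ball,

$$(K_{2\sigma}*\Phi)(y)=K_{2\sigma}(y)\int\Phi(z)\,e^{-|z|^2/4\sigma}\cosh\frac{y\cdot z}{2\sigma}\,dz\ge c\,\sigma^{d/2}K_{2\sigma}(y).$$

Set $y=z_1-z_2$ and integrate against $\kappa(dz_1)\kappa(dz_2)$. This gives $Q\ge c\sigma^{d/2}\int q^2\ge c'\delta^d\int q^2$. ∎

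The average over spacing and orientation is what produces the factor $Q$. It removes the Bragg peaks of the lattice, so the error is small when the polymer is spread out.

The second estimate measures the effect of the noise itself. It uses the standard Gaussian interpolation formula (see, e.g., Ref. [19]).

**Lemma 2.** Let $\mu$ be a probability measure on paths. Let $\Xi(\gamma)$ be a centered Gaussian process whose covariance satisfies $0\le A(\gamma,\gamma')\le v=A(\gamma,\gamma)$. Put $X_g=\int e^{\sqrt g\,\Xi-gv/2}d\mu$ and $\bar A=\iint A\,d\mu\,d\mu$. Then

$$\tfrac12e^{-gv}\bar A\ \le\ -\frac d{dg}\mathbb E\ln X_g\ \le\ \tfrac12e^{4gv}\bar A.\tag{11}$$

*Proof.* By Gaussian integration by parts, the middle term equals

$$\frac12\iint A(\gamma,\gamma')\;\mathbb E\Big[e^{\sqrt g(\Xi(\gamma)+\Xi(\gamma'))-gv}X_g^{-2}\Big]d\mu(\gamma)\,d\mu(\gamma').$$

The expectation is at least $e^{-gv}$, by Jensen's inequality and $\mathbb E\ln X_g\le0$. For the upper bound, use $X_g^{-2}\le\int e^{-2\sqrt g\,\Xi+gv}d\mu$ and $\mathrm{Var}[\Xi(\gamma)+\Xi(\gamma')-2\Xi(\gamma'')]\le8v$. ∎

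### B. Results for finite times

We begin with the symmetries of the method and the absence of divergences.

**Theorem 1.** For either kind of lattice, in every dimension:

(a) The solution $h^\delta$ started from the plane $u\cdot x$ has the same law as $h^\delta(x+tu,t)+u\cdot x+t|u|^2/2$ started flat. For isotropic lattices and radial $\Phi$, the law of $h^\delta$ is also rotation invariant.

(b) $\mathbb E\exp\big(c\,s\,|\nabla h^\delta(x,t)|^2\big)\le2$.

(c) $\|h^{\delta,R}(x,t)-h^\delta(x,t)\|_p\le C_p\,n^2e^{-cR^2/p}$.

*Proof.* Let $\langle\cdot\rangle$ be the average over paths with the normalized weights of $Z^\delta$. Write $v_k=y_k-y_{k+1}$ for the steps. Completing squares, for any vectors $\alpha_k$,

$$\Big\langle e^{\sum\alpha_k\cdot v_k}\Big\rangle=e^{\frac12\sum s_k|\alpha_k|^2}\,\frac{Z^\delta_b}{Z^\delta},\qquad b_k=\sum_{l\ge k}s_l\alpha_l,\tag{12}$$

where $Z_b^\delta$ is computed with the translated measures $M_k^\delta(\cdot+b_k)$.

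(a) Take $\alpha_k=u$ in Eq. (12). The tilted solution equals $u\cdot x+t|u|^2/2$ plus the flat solution at $x+tu$, built from the measures $M_k^\delta(\cdot-t_ku)$. These have the original joint law. Rotation invariance holds because each $M_k^\delta$ has it.

(b) Suppose $b_k=0$ outside an interval $J$ of indices, and condition on the kicks outside $J$. Then $\ln Z^\delta$ and $\ln Z_b^\delta$ have the same conditional law. By Eq. (7) and Lemma 1(i), each differs from its conditional mean by $|J|$ martingale increments that are uniformly sub-Gaussian. The Cauchy-Schwarz inequality gives

$$\mathbb E\big(Z_b^\delta/Z^\delta\big)^r\le e^{C|J|r^2},\qquad r>0.\tag{13}$$

For an interval $I$, let $S_I=\sum_{k\in I}s_k$ and $V_I=\sum_{k\in I}v_k/S_I$. Let $\Lambda$ be plus or minus a coordinate of $V_I-V_J$, where $I\subset J$ and $|J|\le2|I|$. We also allow $\Lambda$ to be plus or minus a coordinate of $V_J$ when $I=J=\{1,\dots,n\}$. In both cases $\Lambda=\sum\alpha_k\cdot v_k$, with $b_k=0$ outside $J$ and $\sum s_k|\alpha_k|^2\le1/(s|I|)$.

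Chernoff's bound and Eq. (12) give

$$\big\langle\mathbf 1\{\sqrt s\,\Lambda>\theta\}\big\rangle\le\min\big(1,\ e^{-|I|\theta^2/2}Z_b^\delta/Z^\delta\big).$$

Write $\mathbf P(\cdot)=\mathbb E\langle\mathbf 1\{\cdot\}\rangle$. We use $\min(1,x)\le x^r$ and Eq. (13), and optimize over $r\in(0,1]$:

$$\mathbf P(\sqrt s\,\Lambda>\theta)\le\exp\big[-c|I|\min(\theta^2,\theta^4)\big].$$

Now take nested intervals $\{k\}=I_0\subset I_1\subset\dots\subset I_{j_*}=\{1,\dots,n\}$ with $|I_j|=\min(2^j,n)$. Then

$$v_k/s_k=V_{I_{j_*}}+\sum_{j<j_*}(V_{I_j}-V_{I_{j+1}}).$$

Assign the threshold $c\,\theta\,2^{-j/8}$ to the $j$-th term. For $\theta\geq1$, the probabilities of exceeding the thresholds sum to at most $C\sum_j\exp(-c\,\theta^22^{j/2})$. Hence, uniformly in $k$ and $n$,

$$\mathbf P\big(\sqrt s\,|v_k|/s_k>\theta\big)\le Ce^{-c\theta^2}.\tag{14}$$

Since $\nabla h^\delta=\langle v_n\rangle/s_n$, Jensen's inequality proves (b).

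(c) We have $h^\delta-h^{\delta,R}=-\ln(1-\chi)$, where $\chi$ is the polymer probability that some step violates the restriction. By Eq. (14), $\mathbb E\chi\le Cne^{-cR^2}$. On the event $\chi\le1/2$ the difference is at most $2\chi$.

On the complement we use a crude bound. The allowed ball at step $k$ contains a cube of side $2\sqrt{s_k}$, so its noiseless weight is at least $c$. Given the lattices, Jensen's inequality bounds $h^{\delta,R}$ from below by $-Cn$ plus a centered Gaussian of variance at most $ng_{\max}$. Also $h^{\delta,R}\le h^\delta$ and $\mathbb Ee^{h^\delta}=1$. Thus $\|h^\delta-h^{\delta,R}\|_{2p}\le C_pn$, and

$$\|h^\delta-h^{\delta,R}\|_p\le2(\mathbb E\chi)^{1/p}+C_p\,n\,(2\mathbb E\chi)^{1/2p}.\qquad∎$$

Part (b) gives $G_m(\ell,t)^{1/m}\le C\ell\sqrt{m/s}$ for $h^\delta$ at all times and sizes. Local slopes therefore do not grow, a property that Ref. [6] checked numerically for its scheme in $d=1$.

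We now compare the numerical and exact interfaces driven by the same kicks.

**Theorem 2.** For either kind of lattice, in every dimension,

$$\|h^\delta(x,t)-h(x,t)\|_p\le C_p\big(\sqrt n\,a+n\,a^2\big).\tag{15}$$

*Proof.* Let $Z^{(k)}$ have its first $k$ kicks discretized, and put $r_k=Z^{(k)}/Z^{(k-1)}-1$. By Eq. (7), $r_k=\Delta/X$. By Lemma 1, the $r_k$ are martingale differences for the filtration generated by all of $W$ and by $N_1,\dots,N_k$, and $\|r_k\|_p\le C_pa$. Burkholder's inequality gives $\|\sum r_k\|_p\le C_p\sqrt n\,a$. Moreover,

$$0\le r_k-\ln(1+r_k)\le\frac{r_k^2}{1+r_k}=\frac{\Delta^2}{XX^\delta}\le CY^2\Delta^2,\tag{16}$$

and the last term has $L^p$ norm at most $C_pa^2$. Since $h^\delta-h=\sum\ln(1+r_k)$, Eq. (15) follows. ∎

For unit gaps and a tolerance $\vartheta<1/2$, it is enough to take $1/\delta$ and $R^2$ of order $\ln(n/\vartheta)$. By the triangle inequality, $w$ and $G_2^{1/2}$ then agree with those of the continuous kicked equation to within $\vartheta$, at all steps up to $n$. Any growth or roughness exponent defined through them is therefore the same for the two.

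Enlarging the summation window only reduces the error in Theorem 1(c). On aligned lattices we may use a cubic window, and Eq. (4) then factorizes into $d$ one-dimensional convolutions. The cost is $O(\ln^{d+3/2}(n/\vartheta))$ arithmetic operations per step and unit volume, apart from generating the kicks by fast Fourier transform.

### C. Results for infinite times

Eq. (15) does not locate the transition, since at fixed mesh its right side is unbounded in $n$. The next result holds for all $n$ at once.

**Theorem 3.** Use isotropic lattices with $\delta\le c\sqrt s$. Let $F$ and $F^\delta$ be the deficits of $h$ and $h^\delta$, as functions of the kick variances. For every $n$,

$$F(g_1,\dots,g_n)\le F^\delta(g_1,\dots,g_n)\le F(g_1+Ca^2,\dots,g_n+Ca^2).\tag{17}$$

In particular, for unit gaps and $g_c<g_{\max}$, the critical coupling of the scheme satisfies

$$g_c-Ca^2\le g_c^\delta\le g_c.\tag{18}$$

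The same holds with $g_v$ in place of $g_c$.

*Proof.* The first inequality in Eq. (17) follows from Eq. (5) and Jensen's inequality.

For the second, fix all kicks but one. By Eq. (16) and Lemma 1, discretizing that kick raises the deficit by

$$\mathbb E\ln X-\mathbb E\ln X^\delta\le C\,\mathbb E\big[Y^2\,\mathbb E[\Delta^2\mid W]\big]\le Ca^2Q.$$

Alternatively, keep the kick continuous and raise its variance by $\epsilon\le1$. By Lemma 2, with $\mu=q\,dy$ and $A=\Phi$, this raises the deficit by at least $\frac12e^{-g_{\max}-1}\epsilon\,Q$.

The same $Q$ appears in both bounds. For $\epsilon=C'a^2$ the second effect therefore dominates the first, whatever the other kicks are. Replacing the discretized kicks one at a time by these slightly stronger continuous kicks proves Eq. (17). Eq. (18) follows from the definitions (6). ∎

Theorem 3 applies to $d=3$, $d=4$ and every higher dimension. The mesh cannot destroy a strong-coupling phase. It can create one only within an exponentially thin interval of couplings. By Theorem 1(c), the conclusion also holds for the restricted scheme if a run of $n$ steps uses $R^2=C\ln (n+1)$.

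### D. Results for noise white in time

We finally remove the kicks from the equation being approximated. Let $1/\tau\geq5$ be an integer, and let $t=j\tau+\tau^2$ with $j$ a positive integer. The kicks of the scheme are built as follows.

1. Divide $[0,j\tau]$ into cells of length $\tau$, and each cell into pieces of length $\tau^2$.
2. Discard one uniformly chosen piece in each cell, and also the last piece $[j\tau,t]$. The remaining times form intervals $J$ with $\tau^2\le|J|\le2\tau$.
3. For each $J$, apply the kick $W_J=\int_J\eta\,dt'$ at a uniformly chosen time $t_J\in J$.

The gaps then lie in $[\tau^2,1]$, so $s=\tau^2$, and $n\le(1+t)/\tau$. We choose $\delta\le c\tau/\ln(1/\tau)$, so that $a\le\tau^{3/2}$. In this subsection $h$, $F$, $g_c$ and $g_v$ refer to Eq. (1) with noise white in time.

**Theorem 4.** For $\tau\le c$, in every dimension:

(a) For either kind of lattice and $R^2\ge C_p\ln((2+t)/\tau)$,

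$$\|h^{\delta,R}(x,t)-h(x,t)\|_p\le C_p\sqrt\tau\,(1+t).$$

(b) For isotropic lattices and all such $t$,

$$F\big((1-C\tau)g,\,t\big)-g\tau^2\le F^\delta(g,t)\le F(g+C\tau,\,t).$$

Hence, if $g_c<g_{\max}$, then $|g_c^\delta-g_c|\le C\tau$ for small $\tau$. The same holds for $g_v$.

*Proof.* Let $E_\gamma$ be the average over a Brownian path run backward from $(x,t)$. By the Feynman-Kac formula, the white-noise and kicked solutions are $E_\gamma e^{\Xi_i-\mathrm{Var}\,\Xi_i/2}$, with

$$\Xi_1=\int_0^t\eta(\gamma_{t'},t')\,dt',\qquad\Xi_0=\sum_JW_J(\gamma_{t_J}).$$

(a) Condition on the discarded pieces and the kick times. The two variances differ by at most $g\tau(1+t)$. The function $\varphi(\omega)=\ln E_\gamma e^{\Xi_0+\omega(\Xi_1-\Xi_0)}$ is convex, so

$$|\varphi(1)-\varphi(0)|\le\sqrt\tau\,\big[\max_\pm\varphi(\pm\tau^{-1/2})-\varphi(0)\big].\tag{19}$$

For a fixed path, let $o_J$ be its diameter over $J$. Since $1-\Phi(x)\le B|x|^2$,

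$$\mathrm{Var}(\Xi_1-\Xi_0)\le g\tau(1+t)+4gB\tau\sum_Jo_J^2.$$

The $o_J$ are independent, and Brownian scaling gives $E_\gamma e^{4gBo_J^2}\le1+C\tau$ for small $\tau$. Therefore

$$\mathbb E\,e^{\varphi(\pm\tau^{-1/2})}\le E_\gamma\exp\big[gt+\tau^{-1}\mathrm{Var}(\Xi_1-\Xi_0)\big]\le e^{C(1+t)}.$$

Also $\varphi(0)\ge E_\gamma\Xi_0$, which is a centered Gaussian of variance at most $gt$. The bracket in Eq. (19) thus has $L^p$ norm at most $C_p(1+t)$. By Theorems 1(c) and 2, the errors due to the restriction and the mesh are no larger than the claimed bound.

(b) Let $I$ be a time interval of length at most $2\tau$, and fix the forcing outside $I$. It defines a probability measure $\mu$ on paths, independent of the forcing inside $I$. Put

$$Q_I=\iint d\mu(\gamma)\,d\mu(\gamma')\int_I\Phi(\gamma_{t'}-\gamma'_{t'})\,dt'.$$

We integrate Eq. (11) in $g$, with $v\le2\tau$. Each of the following forcings on $I$ then adds $\frac12gQ_I\,[1+O(\tau)]$ to the mean deficit, uniformly in $\mu$:

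- white noise on $I$, for which $\bar A=Q_I$;
- white noise on a cell $I$ with one random piece discarded, for which $\bar A$ has mean $(1-\tau)Q_I$;
- one kick of variance $g|I|$ at a uniform time in $I$, for which $\bar A$ has mean $Q_I$.

Passing from one of these forcings to another is therefore bracketed by multiplying $g$ by $1\pm C\tau$. We first introduce the discarded pieces, cell by cell. Given those pieces, we then introduce the kicks, interval by interval. By Eq. (11), dropping the last piece $[j\tau,t]$ lowers the deficit by an amount between $0$ and $g\tau^2$. This proves the two inequalities for the continuous kicked equation.

Finally we apply Theorem 3, given the kick times. Since $a^2\le\tau^3$ and $|J|\ge\tau^2$, we have $g|J|+Ca^2\le(g+C\tau)|J|$. This proves the inequalities for $F^\delta$. The statement on thresholds follows from Eq. (6) and the monotonicity of $F$. ∎

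## Conclusions

We have shown that the KPZ equation can be integrated without divergences and without modifying its nonlinearity. Ref. [6] sought a scheme that keeps the properties of the continuous equation, and supported its proposal by simulations. For the random-lattice method these properties are proved, in all dimensions and at all couplings. It retains Galilean invariance and has uniformly controlled slopes. For kicked noise it follows the exact interface at polylogarithmic cost per unit of space-time volume. Its critical couplings converge to those of the continuous equation, exponentially in $1/\delta$ and, for noise white in time, linearly in the time-step. A strong-coupling phase of this scheme in $d=3$ or $d=4$ is therefore a property of the continuous equation, up to that shift in $g$.

The results have limits. The noise must be smooth in space, so one-dimensional space-time white noise is not covered. The constants grow with $g_{\max}$ and have not been optimized, and we have not run the method. We do not compute the exponents or prove that the width diverges in $d=4$. What the method provides is a way to measure these quantities with a proved bound on the discretization error.
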